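# Alternating least squares for real, complex and quaternion tensors: the exact rate of local convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alternating least squares (ALS) is the standard algorithm for the canonical polyadic decomposition (CPD), and it has recently been extended to quaternion tensors. This paper determines its rate of local convergence for large random decompositions whose number of parameters is proportional to the number of entries. Let $\theta_d$ be the limiting ratio of the number of parameters in mode $d$ to the number of entries. Put $\Phi(x)=\prod_d(1-\theta_d+\theta_dx)$, and let $s\ne1$ be the other positive fixed point of $\Phi$. We prove that the rate per sweep is $\Phi(\sqrt s)/\sqrt s$. The formula holds in every order $D\ge3$, for real, complex, quaternion and fully quaternionic models, and on both sides of the parameter count $\sum_d\theta_d=1$. The prefactor and the radius of convergence do not depend on the dimension. As the rank approaches the parameter count from either side, the rate tends to one quadratically.

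| Notation | Description |
|---|---|
| $D$, $F$, $N_d$ | order, number of terms, size of mode $d$ |
| $V$, $N$ | tensor space and its real dimension |
| $\theta_d$, $\theta$ | load of mode $d$, total load |
| $E_{f,d}$ | projection onto the mode-$d$ variations of term $f$ |
| $S_d$, $P_d$ | $\sum_fE_{f,d}$ and the projection onto its range |
| $M$, $\rho$ | linearized sweep and its rate |

*Table 1. Main notations.*

## 1. Introduction

The CPD is useful because its terms remain identifiable, and often computable, when they greatly outnumber the sides of the tensor. Flamant, Luciani, Miron and Zniyed [8] extended it to quaternion arrays. Their Q-CPD has two quaternion factors and real inner factors. They gave Kruskal-type uniqueness conditions and two equivalent algorithms, Q-ALS and C-ALS, and left the convergence of these algorithms open. Miao et al. [13] then introduced a model, and an ALS algorithm, in which every factor is quaternion-valued.

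The speed of ALS is poorly understood even over $\mathbb R$. Uschmajew [17] proved local linear convergence when the Hessian is positive definite modulo scalings. The rate is then governed by a block Gauss–Seidel matrix, which that result does not evaluate. Hu, Iwen, Needell and Wang [10] obtained quantitative bounds for orthogonal factors and for factors of small coherence. For random $n\times n\times n$ tensors, Anandkumar, Ge and Janzamin [1] analyzed alternating rank-one updates up to rank $o(n^{3/2})$. The parameter count, however, allows ranks up to $n^2/3$. The observed efficiency of ALS on overcomplete random tensors is listed among the open problems of [11, §7.4].

This paper solves the local problem for ranks of the order of the parameter count. There are three contributions, gathered in Theorem 3.2.

1. We give a closed formula for the rate and prove matching upper and lower bounds.
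2. We show that the nonlinear algorithm converges at this rate from a ball whose radius does not depend on the dimension. This covers Q-ALS, C-ALS and the single-order algorithm of [13].
3. We show that the formula also holds beyond the parameter count, so that ALS slows down precisely at that threshold.

Near a solution, a sweep acts on the residual as a product of $D$ projections; see [15] for this point of view. For two Haar-distributed projections the spectrum is classical [6], and longer products of such projections have been studied through free probability [7]. Our projections are far from Haar-distributed: they are built from the same vectors and share subspaces. Their product is also non-normal, so convergence of moments gives no upper bound on its powers.

We use the non-backtracking method of Bordenave and Collins [2], with path counting in the style of [9]. The square-summability condition that produces the rate is of the kind used for spectra in free products [12]. That operators on overlapping tensor legs behave freely is known for independent invariant ensembles [3, 4]. The new step is a high-moment bound for the dependent projections of a CPD.

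Section 2 introduces the models, and Section 3 states the main result. Section 4 establishes a resolvent criterion, from which Section 5 derives the theorem. Section 6 concludes. The moment computations are in the appendices.

## 2. Preliminaries

### 2.1. Four CP models

Fix $D\ge3$. Mode $d$ has scalars $\mathbb K_d$, chosen in one of four ways:

- **(R)** all $\mathbb K_d=\mathbb R$;
- **(C)** all $\mathbb K_d=\mathbb C$;
- **(Q)** $\mathbb K_1=\mathbb K_D=\mathbb H$ and the other $\mathbb K_d=\mathbb R$, as in [8];
- **(F)** all $\mathbb K_d=\mathbb H$, as in [13], with modes numbered in the order of multiplication.

Put $\mathbb K=\mathbb K_1$, $V=\mathbb K^{N_1\times\dots\times N_D}$ and $N=\dim_{\mathbb R}V$. All spaces are regarded as real, with inner product $\operatorname{Re}\sum_i\overline{u_i}v_i$. The ordered outer product $x_1\circ\dots\circ x_D$ has entries $x_1(i_1)\cdots x_D(i_D)$ and norm $\prod_d\|x_d\|$. For factor matrices $X=(X_1,\dots,X_D)$, with $X_d\in\mathbb K_d^{N_d\times F}$, let $[\![X]\!]$ be the sum of the $F$ outer products of their columns.

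### 2.2. The ALS algorithm

Given a tensor $\mathcal T$, a *sweep* replaces $X_1,\dots,X_D$ in turn by the minimizer of $\|\mathcal T-[\![X]\!]\|$ over that factor. Let $A_d(X)$ be the linear map $U\mapsto[\![X_1,\dots,U,\dots,X_D]\!]$, and let $P_d(X)$ be the orthogonal projection onto its range. The update of mode $d$ acts on the residual $r=\mathcal T-[\![X]\!]$ by
$$r\longleftarrow (I-P_d(X))\,r. \tag{2.1}$$

### 2.3. Random decompositions

**Assumption 2.1.** As $n\to\infty$, each $N_d/n$ has a positive finite limit, and
$$\theta_d^{(n)}:=\frac{F\dim_{\mathbb R}\mathbb K_d^{N_d}}{N}\longrightarrow\theta_d\in(0,1),\qquad \theta:=\sum_d\theta_d\neq1 .$$
The vectors $x_{f,d}$ are independent and uniform on the unit spheres of $\mathbb K_d^{N_d}$. The columns of $X^\star$ are $\sigma_{f,d}x_{f,d}$, with arbitrary $\sigma_{f,d}\in[\kappa^{-1},\kappa]$ for a fixed $\kappa$. Finally, $\mathcal T=[\![X^\star]\!]$.

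Normalized Gaussian factors satisfy this assumption with probability tending to one. We have $F\asymp n^{D-1}$, and $\theta=1$ is the parameter count. For cubes of order three it occurs at $F\sim n^2/3$ in (R), (C) and (F), and at $F\sim4n^2/9$ in (Q).

Positive constants $c,C$ never depend on $n$. *With high probability* means with probability tending to one. We write $[D]=\{1,\dots,D\}$.

### 2.4. The geometry of one term

Let $t_f=x_{f,1}\circ\dots\circ x_{f,D}$. Replacing its $d$-th factor by a variable vector defines an isometry $J_{f,d}:\mathbb K_d^{N_d}\to V$. Let $\mathcal W_{f,d}$ be its range and $E_{f,d}$ the projection onto it. Put $\mathcal W_f=\sum_d\mathcal W_{f,d}$ and $J_f=[J_{f,1}\cdots J_{f,D}]$.

Model (F) needs a small adjustment. For a unit vector $x$, the map $\Psi_x(q)=\sum_j\overline{x(j)}\,q\,x(j)$ preserves $\operatorname{Im}\mathbb H$ and has mean zero there. By concentration on the sphere, its norm on $\operatorname{Im}\mathbb H$ is at most $n^{-1/4}$ with probability $1-O(e^{-c\sqrt n})$. We condition every inner factor on this event, which changes the joint law by $o(1)$ in total variation.

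In all four models, the law of a term is invariant under three *symmetries*: sign changes of coordinates, permutations of coordinates within a mode, and left multiplication of the first factor by a unit scalar of $\mathbb K$.

**Lemma 2.2 (Local structure).** There is a family $\mathcal I$ of subsets of $[D]$, consisting of the singletons, $[D]$ and some pairs, and an orthogonal decomposition $\mathcal W_f=\bigoplus_{I\in\mathcal I}\mathcal U_{f,I}$ with projections $\Pi_{f,I}$, such that the following hold.

1. The *core* $\mathcal K_f=\bigoplus_{|I|>1}\mathcal U_{f,I}$ has bounded dimension, and $E_{f,d}-\Pi_{f,\{d\}}$ is the projection onto a subspace of the core.
2. The projection $\tilde E_{f,d}=\sum_{I\ni d}\Pi_{f,I}$ has the same rank as $E_{f,d}$. Their difference is supported on the core and has norm at most $Cn^{-1/4}$.
3. The expectations of $E_{f,d}$ and $\Pi_{f,I}$ are multiples of the identity.
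4. The nonzero singular values of $J_f$ lie in $[c,C]$. Its kernel has a uniformly well-conditioned basis of infinitesimal scaling ambiguities.

*Proof.* Drop the index $f$. Let $t^{g,q}$ be obtained from $t$ by inserting $q\in\mathbb K$ after the $g$-th factor, for $1\le g<D$. Define the core as the span of these tensors. Let $\mathcal U_{\{d\}}$ consist of the tensors $J_{f,d}u$ such that

- $u\perp x_1\mathbb K$, if $d=1$;
- $u\perp\mathbb Kx_D$, if $d=D$;
- $u\perp\mathbb K_dx_d+x_d\mathbb K_d$, otherwise.

The inner product of $J_{f,d}u$ with an element of $\mathcal W_{f,e}$, $e\ne d$, or with some $t^{g,q}$, has the form $\langle u,p\,x_d\,p'\rangle$. Here $p$ and $p'$ are the contractions of the earlier and later modes, and one of them equals $1$. This inner product vanishes. So the spaces $\mathcal U_{\{d\}}$ are orthogonal to each other and to the core, and the rest of $\mathcal W_{f,d}$ lies in the core.

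In (R) and (C), take $\mathcal U_{[D]}=\mathbb Kt$. In (Q), take $\mathcal U_{[D]}=\mathbb Rt$ and $\mathcal U_{\{1,D\}}=\{t^{1,q}:q\in\operatorname{Im}\mathbb H\}$. In these models $\tilde E_d=E_d$.

In (F), for $g<h$ and imaginary $q,q'$,
$$\langle t^{g,q},t^{h,q'}\rangle=\operatorname{Re}\big[\Psi_{x_h}\cdots\Psi_{x_{g+1}}(\bar q)\,q'\big].$$
Hence $t$ and the $t^{g,q}$, $q\in\{\mathbf i,\mathbf j,\mathbf k\}$, have Gram matrix $I+O(n^{-1/4})$. Orthonormalize them with the inverse square root of this matrix. Let $\mathcal U_{[D]}=\mathbb Rt$, and let $\mathcal U_{\{g,g+1\}}$ be spanned by the three vectors with index $g$. This proves 1 and 2.

The construction is covariant under the three symmetries. Signs make each expectation block diagonal, and permutations make its diagonal blocks equal. A symmetric operator on $\mathbb K$ that commutes with left multiplications is scalar. This proves 3.

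On $\mathcal W_f$ we have $J_fJ_f^*=\sum_I|I|\,\Pi_I+O(n^{-1/4})$. For $d<D$, let $d^+$ be the next mode with $\mathbb K_{d^+}\supseteq\mathbb K_d$. The variations $(x_dq,-qx_{d^+})$, $q\in\mathbb K_d$, lie in $\ker J_f$. They form a block triangular system with isometric diagonal blocks. Their number of real parameters is $\sum_I(|I|-1)\dim\mathcal U_I=\dim\ker J_f$. This proves 4. ∎

Set $S_d=\sum_fE_{f,d}$ and $\tilde S_d=\sum_f\tilde E_{f,d}$, with range projections $P_d$ and $\tilde P_d$. Note that $P_d=P_d(X^\star)$. Let $P$ be the projection onto $\mathcal W=\sum_f\mathcal W_f$. The *linearized sweep* is
$$M=(I-P_D)\cdots(I-P_1)\,P .$$

## 3. The convergence rate of ALS

### 3.1. Definition

The polynomial
$$\Phi(x)=\prod_{d=1}^D(1-\theta_d+\theta_dx)$$
is strictly convex on $[0,\infty)$, with $\Phi(0)>0$, $\Phi(1)=1$ and $\Phi'(1)=\theta$. It therefore has exactly one other positive fixed point $s$. We have $s>1$ if $\theta<1$, and $s<1$ if $\theta>1$.

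**Definition 3.1 (Rate).** $\rho=\Phi(\sqrt s)/\sqrt s$.

Since $\sqrt s$ lies strictly between the two fixed points, $0<\rho<1$.

### 3.2. Main result

**Theorem 3.2 (Exact local rate of ALS).** Consider any of the four models under Assumption 2.1, and let $0<\varepsilon<1-\rho$. There are constants $C,\delta>0$, independent of $n$, such that 1 and 2 hold with high probability.

1. For all $k\ge0$, $\|M^k\|\le C(\rho+\varepsilon)^k$.
2. From every $X^0$ with $\|X^0-X^\star\|_F\le\delta$, ALS is well defined and converges to an exact decomposition $X^\infty$ of $\mathcal T$. After $k$ sweeps,
$$\|r_k\|+\|X^k-X^\infty\|_F\le C(\rho+\varepsilon)^k\|r_0\| .$$
If $\theta<1$, then $X^\infty$ has the same rank-one terms as $X^\star$.

Moreover, $\rho$ cannot be lowered:

3. For every fixed $k$, $\|M^k\|\ge\rho^k-\varepsilon$ with high probability. Also, $N^{-1}\|M^k\|_F^2$ converges in probability to a number $\mu_k$, and $\limsup_k\mu_k^{1/2k}=\rho$.

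To first order in $X^0-X^\star$, we have $r_k=M^kr_0$, and $r_0$ can be any vector of $\mathcal W$. Part 3 thus shows that $\rho$ governs both the worst initial error and an isotropic random one.

**Remark 3.3 (Critical slowing down).** Expanding $\Phi$ at $1$ gives
$$\rho=1-\frac{(1-\theta)^2}{4\sum_{d<e}\theta_d\theta_e}+O(|1-\theta|^3).$$
The number of sweeps per digit of accuracy therefore grows like $(1-\theta)^{-2}$ on both sides of the parameter count. The rate does not depend on the order in which the factors are updated. It depends on the scalars only through the loads.

**Remark 3.4 (Equal loads).** For $D=3$ and $\theta_d=t$, one finds $s=w^3$ with $w=(\sqrt{4/t-3}-1)/2$. This gives:

| $\theta=3t$ | 0.3 | 0.6 | 0.9 | 1.2 | 2 |
|---|---|---|---|---|---|
| $\rho$ | 0.549 | 0.864 | 0.992 | 0.972 | 0.502 |

The first column corresponds to the example in [11], with $n=100$ and $F=1000$. As $t\to0$, $\rho\sim t^{3/4}$. Formally setting $D=2$ in Definition 3.1 recovers the known edge $\big(\sqrt{\theta_1(1-\theta_2)}+\sqrt{\theta_2(1-\theta_1)}\big)^2$ for two random projections [6].

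## 4. A resolvent criterion

In this section $V$ is complexified, and $p\times p$ matrices act on the first factor of $\mathbb C^p\otimes V$. For a word $w=d_1\cdots d_j$ over $[D]$, write $\theta_w=\prod_t\theta_{d_t}$ and $b_w=b_{d_1}\cdots b_{d_j}$.

### 4.1. The non-backtracking matrix

**Proposition 4.1 (Moment bound).** Let
$$Y_f=\sum_db_d\otimes E_{f,d}+\sum_\alpha b_\alpha\otimes Z_{f,\alpha},$$
where the $Z_{f,\alpha}$ are the core projections $E_{f,d}-\Pi_{f,\{d\}}$ and $\Pi_{f,I}$, $|I|>1$. Suppose that all coefficients have norm at most $C_0$, and that for some $\varrho\in(0,1)$,
$$\sum_{|w|=j}\theta^{(n)}_w\|b_w\|^2\le C_0\varrho^{2j}\qquad\text{for all }j. \tag{4.1}$$
Let $B$ have blocks $B_{fg}=\mathbf 1_{f\ne g}(Y_g-\mathbb EY_g)$, and let $k=\lceil\log^2n\rceil$. Then for large $n$,
$$\mathbb E\|B^k\|_F^2\le n^C\varrho^{2k},$$
uniformly over such coefficients.

The proof is in Appendix A.

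### 4.2. Stable solutions

Fix subspaces $\mathcal E_I\subseteq\mathbb C^p$, with inclusions $\iota_I$. Let
$$\mathbf J:\bigoplus_{f,I}\mathcal E_I\otimes\mathcal U_{f,I}\longrightarrow\mathbb C^p\otimes V$$
be the sum map, and $\mathbf J_f$ its restriction to term $f$. Given $p\times p$ matrices $L,H$ and operators $\Lambda=(\Lambda_I)$ on the $\mathcal E_I$, consider the linear system
$$\mathbf J^*Lv=\Lambda e,\qquad \mathbf Je=Hv. \tag{4.2}$$

**Definition 4.2 (Stable solution).** For a $p\times p$ matrix $\Gamma$, put
$$K_I=\Lambda_I-\iota_I^*\Gamma\iota_I,\quad R_I=\iota_IK_I^{-1}\iota_I^*,\quad \Sigma=\sum_d\theta_dR_{\{d\}},\quad b_d=\Gamma R_{\{d\}} .$$
We call $\Gamma$ a *stable solution* for $(L,H,\Lambda)$ if all $K_I$ and $H-\Sigma L$ are invertible, and
$$\Gamma H=L+\Gamma\Sigma L,\qquad \lim_j\Big(\sum_{|w|=j}\theta_w\|b_w\|^2\Big)^{1/j}<1 .$$

**Proposition 4.3 (Resolvent criterion).** Suppose that $(L,H,\Lambda)$ has a stable solution. Then it has a neighborhood, independent of $n$, such that the following hold with probability at least $1-e^{-c\log^2n}$ for large $n$.

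1. For every triple in the neighborhood, (4.2) has only the zero solution.
2. If $H=I$, then $\|(\mathbf J^*L'\mathbf J-\Lambda')^{-1}\|\le C$ for every $(L',I,\Lambda')$ in the neighborhood.

*Proof.* Put
$$\Sigma_n=\sum_I\frac{F\dim\mathcal U_{f,I}}N\,R_I,\qquad \tilde\Gamma=\Gamma(I+\Sigma_n\Gamma/F)^{-1}.$$
We first solve the finite-size equation
$$\Gamma H=L+(1-1/F)\,\tilde\Gamma\Sigma_nL. \tag{4.3}$$
As $n\to\infty$ it tends to the equation of Definition 4.2. The derivative of $\Gamma H-L-\Gamma\Sigma L$ at the stable solution is
$$X\longmapsto(X-\mathcal S(X))(H-\Sigma L),\qquad \mathcal S(X)=\sum_d\theta_d\,\Gamma R_{\{d\}}XR_{\{d\}}\Gamma .$$
Stability and the Cauchy–Schwarz inequality show that $\|\mathcal S^j\|$ decays exponentially. So the derivative is invertible.

By the implicit function theorem, for large $n$ equation (4.3) has a solution near the stable one, holomorphic in $(L,H,\Lambda)$ on a fixed polydisc. The sums in (4.1) are submultiplicative in $j$. After shrinking the polydisc, the matrices $\tilde\Gamma R_{\{d\}}$ therefore satisfy (4.1) uniformly.

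Let $Y_f=\sum_IR_I\otimes\Pi_{f,I}$, whose mean is $\Sigma_n/F$. Define $B_{fg}=\mathbf 1_{f\ne g}\tilde\Gamma(Y_g-\Sigma_n/F)$. Proposition 4.1 applies to $B$ at every point of the polydisc. The function $\|B^k\|_F^2$ is plurisubharmonic, so its supremum on a smaller polydisc is at most $C$ times its mean on the larger one. By Markov's inequality, with the stated probability $\|B^k\|_F<1$ throughout the smaller polydisc.

Now let $(e,v)$ solve (4.2). Put $y=Lv$, $h_f=\mathbf J_fe_f$ and $m_f=y-\Gamma h_f$. The spaces $\mathcal U_{f,I}$ are orthogonal, so $\mathbf J_f^*m_f=Ke_f$, where $K=(K_I)$. Hence $h_f=Y_fm_f$, and
$$(Y_g-\Sigma_n/F)\,m_g=(I+\Sigma_n\Gamma/F)h_g-\Sigma_ny/F .$$
Sum over $g\ne f$, and use $\sum_gh_g=Hv$ and (4.3). This gives
$$(Bm)_f=\Gamma Hv-\Gamma h_f-(1-1/F)\tilde\Gamma\Sigma_nLv=y-\Gamma h_f=m_f .$$
Thus $m=0$. It follows that $e=0$ and $Lv=Hv=0$. Since $H-\Sigma L$ is invertible, $v=0$. This proves 1.

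For 2, double $p$ and every $\mathcal E_I$, and consider
$$\operatorname{diag}(L,L^*),\qquad I,\qquad\begin{pmatrix}\Lambda&\eta\\ \eta&\Lambda^*\end{pmatrix}.$$
Since $\Gamma=L(I-\Sigma L)^{-1}=(I-L\Sigma)^{-1}L$, the matrix $\operatorname{diag}(\Gamma,\Gamma^*)$ is a stable solution at $\eta=0$. Write $\mathcal G=\mathbf J^*L'\mathbf J-\Lambda'$. By part 1, the operator
$$\begin{pmatrix}\mathcal G&-\eta\\-\eta&\mathcal G^*\end{pmatrix}$$
is nonsingular for all $(L',\Lambda')$ near $(L,\Lambda)$ and all $\eta\in[0,c]$. So $\mathcal G$ has no singular value in $[0,c]$. ∎

### 4.3. Frame bounds

**Corollary 4.4.** With probability at least $1-e^{-c\log^2n}$, the following hold.

1. The singular values of $A_d(X^\star)$, and the nonzero eigenvalues of $S_d$ and $\tilde S_d$, lie in $[c,C]$. Moreover $\tilde S_d$ has rank $F\dim_{\mathbb R}\mathbb K_d^{N_d}$, and $\|P_d-\tilde P_d\|\le Cn^{-1/4}$.
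2. Both $\sum_dS_d$ and $\sum_d\tilde S_d$ have range $\mathcal W$ and are at least $c$ on it.
3. If $\theta<1$, then $\|\sum_f\tau_f\|^2\ge c\sum_f\|\tau_f\|^2$ for all $\tau_f\in\mathcal W_f$. If $\theta>1$, then $\mathcal W=V$.

*Proof.* Take $p=1$. Let $\mathcal E_I=\mathbb C$ on a subfamily of $\mathcal I$, and $\mathcal E_I=0$ elsewhere. Let $\tau$ be the sum of the $\theta_d$ over the singletons of the subfamily. The following are stable solutions, with the conclusions given by Proposition 4.3.

| $(L,H,\Lambda)$ | Condition | $\Gamma$ | $\tau b^2$ | Conclusion |
|---|---|---|---|---|
| $(0,1,1)$ | none | $0$ | $0$ | $\mathbf J^*\mathbf J\le C$ |
| $(1,1,0)$ | $\tau<1$ | $1-\tau$ | $\tau$ | $\mathbf J^*\mathbf J\ge c$ |
| $(1,0,1)$ | $\tau>1$ | $1/(1-\tau)$ | $1/\tau$ | $\mathbf J\mathbf J^*\ge c$ |

The whole family gives 3, and gives 2 for $\sum_d\tilde S_d$. The subfamily $\{I:d\in I\}$ gives the claims on $\tilde S_d$.

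The upper bound for the core, together with Lemma 2.2, gives $\|S_d-\tilde S_d\|\le Cn^{-1/4}$. Also $\operatorname{rank}S_d\le\operatorname{rank}\tilde S_d$, and $\sum_dS_d$ has range $\mathcal W$. The remaining claims follow by perturbation, since the $\sigma_{f,d}$ are bounded above and below. ∎

## 5. Proof of the main theorem

### 5.1. A scalar equation

Let $L(z)$ be the $D\times D$ matrix with entries $1$ on and below the diagonal and $z$ above it. Let $\Theta=\operatorname{diag}(\theta_d)$.

**Lemma 5.1.** The Perron root of $L(y)\Theta$ is less than $1$ for $0<y<s$ and equals $1$ at $y=s$. The function $x/\Phi(x)$ increases from $0$ to $1/\rho$ on $[0,\sqrt s]$.

*Proof.* Put $v_d=\prod_{e\le d}(1-\theta_e+\theta_es)^{-1}$, so that $v_0=1$ and $v_D=1/s$. Then $v_{e-1}-v_e=(s-1)\theta_ev_e$, and telescoping gives $L(s)\Theta v=v$. The first claim follows because the Perron root is strictly increasing in $y$.

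Let $0<x<\sqrt s$. The matrix $((1-x)I+x\mathbf 1\mathbf 1^{\mathsf T})\Theta$ is the entrywise geometric mean of $L(x^2)\Theta$ and $L(x^2)^{\mathsf T}\Theta$. By Cauchy–Schwarz applied to its powers, its Perron root is less than $1$. If $x\Phi'(x)=\Phi(x)$, it would fix the positive vector with entries $(1-\theta_d+\theta_dx)^{-1}$. So $x/\Phi(x)$ has no critical point in $(0,\sqrt s)$. ∎

Let $0<|z|<1/\rho$ and $z\ne1$. On the circle $|\omega|=\sqrt s$ we have $|z\Phi(\omega)|<|\omega|$. By Rouché's theorem, the equation $\omega=z\Phi(\omega)$ has exactly one root in $|\omega|<\sqrt s$. This root is neither $0$ nor $1$. Put
$$u_d=1-\theta_d+\theta_d\omega\ne0,\qquad
g_{de}=\begin{cases}u_{e+1}\cdots u_d,&d\ge e,\\ z\,u_{e+1}\cdots u_D\,u_1\cdots u_d,&d<e.\end{cases}$$
Then $g_{dd}=1$, and $g_{de}g_{ed}=\omega$ for $d\neq e$. Conjugation by $\operatorname{diag}(|u_1\cdots u_d|^2)$ shows that
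$$T:=\big(|g_{de}|^2\theta_e\big)_{d,e}\quad\text{is similar to}\quad L(|\omega|^2)\Theta. \tag{5.1}$$

### 5.2. The upper bound

We first treat $\tilde M=(I-\tilde P_D)\cdots(I-\tilde P_1)P$.

For $r\in\mathcal W$, let $r_0=r$ and $r_d=(I-\tilde P_d)r_{d-1}$. Then
$$\|r\|^2-\|r_D\|^2=\sum_e\|r_{e-1}-r_e\|^2,\qquad \|\tilde P_dr\|\le\sum_e\|r_{e-1}-r_e\| .$$
Corollary 4.4 gives $\sum_d\|\tilde P_dr\|^2\ge c\|r\|^2$. Hence $\|\tilde M\|\le1-c$, and $(I-z\tilde M)^{-1}$ is uniformly bounded on a disc $|z|\le1+c'$.

For larger $z$, take $p=D$ and $\mathcal E_I=\mathbb C^I$. Then $\mathbf J=\operatorname{diag}(J^{(1)},\dots,J^{(D)})$, with $J^{(d)}J^{(d)*}=\tilde S_d$ and $J^{(d)}$ injective. Put $J=[J^{(1)}\cdots J^{(D)}]$ and
$$\mathcal G(z)=\mathbf J^*L(z)\mathbf J=\mathcal G_-+z\mathcal G_+ .$$
This is the block Gauss–Seidel splitting of $J^*J$, so $\tilde MJ=-J\mathcal G_-^{-1}\mathcal G_+$. Whenever $\mathcal G(z)$ is invertible, it follows that
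$$(I-z\tilde M)^{-1}J=J\,\mathcal G(z)^{-1}\mathcal G_- . \tag{5.2}$$
By Corollary 4.4, $J$ and $\mathcal G_-$ are bounded, and $J$ has a bounded right inverse on $\mathcal W$.

We now exhibit a stable solution for $(L(z),I,0)$. Let $Z$ be the cyclic shift with $Z_{d,d-1}=1$ and $Z_{1,D}=z$. Then $L(z)=(1-z)(I-Z)^{-1}$. With $U=\operatorname{diag}(u_d)$, put
$$\Gamma=(1-z)(U^{-1}-Z)^{-1}.$$
Since $(UZ)^D=\omega I$, this inverse exists, and
$$\Gamma_{de}=\frac{1-z}{1-\omega}\,g_{de}u_e .$$
There are three conditions to check.

- *Invertibility.* The $K_I$ are the negatives of principal submatrices of $\Gamma$. The diagonal entries of $\Gamma$ are nonzero, its $2\times2$ principal minors equal $\Gamma_{dd}\Gamma_{ee}(1-\omega)\ne0$, and $\Gamma$ itself is invertible.
- *The equation.* Here $\Sigma=-\frac{1-\omega}{1-z}\Theta U^{-1}$. The definition of $u_d$ gives $L(z)^{-1}=\Gamma^{-1}+\Sigma$. This is the required equation, and $I-\Sigma L=\Gamma^{-1}L$ is invertible.
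- *Stability.* The only nonzero column of $b_d$ is the $d$-th, with entries $-g_{ed}$. Hence $\sum_{|w|=j}\theta_w\|b_w\|^2\le C\|T^{j-1}\|$. This decays exponentially by (5.1) and Lemma 5.1.

Proposition 4.3 thus applies at every point of the compact annulus $1+c'\le|z|\le1/(\rho+\varepsilon)$. A finite cover and (5.2) bound $(I-z\tilde M)^{-1}$ uniformly on the whole disc $|z|\le1/(\rho+\varepsilon)$, with high probability. Since $\|M-\tilde M\|\to0$, such a bound also holds for $M$. Cauchy's formula proves part 1 of Theorem 3.2.

### 5.3. The nonlinear iteration

Suppose $\|X-X^\star\|_F\le\delta'$, with $\delta'$ small. Change one factor at a time, and apply Cauchy–Schwarz to the sum over $f$. This gives $\|A_d(X)-A_d(X^\star)\|\le C\delta'$, with $C$ independent of $n$. By Corollary 4.4, every least squares problem has a unique solution, each update moves $X$ by at most $C\|r\|$, and
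$$\|P_d(X)-P_d\|\le C\delta',\qquad \|r\|\le C\|X-X^\star\|_F . \tag{5.3}$$

We claim that also
$$\|(I-P)r\|\le C\delta'\|r\|. \tag{5.4}$$
This is trivial if $\theta>1$, so let $\theta<1$. Write the $f$-th term of $X$ as
$$w_f\,(x_{f,1}+e_{f,1})\circ\dots\circ(x_{f,D}+e_{f,D}),\qquad w_f=\prod_d\sigma_{f,d},$$
with $\|e_f\|$ minimal. Then $\|e\|\le C\delta'$.

By minimality, $e_f$ is orthogonal to the infinitesimal scaling ambiguities at $x_f+e_f$. These differ by $O(\|e_f\|)$ from those at $x_f$. Lemma 2.2 then shows that the component of $e_f$ in $\ker J_f$ is $O(\|e_f\|^2)$, and so $\|J_fe_f\|\ge c\|e_f\|$. Moreover,
$$-r=\sum_fw_fJ_fe_f+O(\|e\|^2).$$
The sum lies in $\mathcal W$, and by Corollary 4.4 its norm is at least $c\|e\|$. This proves (5.4). It also shows that $r=0$ forces $e=0$.

By (2.1), (5.3) and (5.4), as long as the iterates stay in the ball,
$$\|r_{k+j}-M^jr_k\|\le Cj\delta'\|r_k\| .$$
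Using part 1 with $\varepsilon/2$, fix $j$ such that $\|M^j\|\le\frac12(\rho+\varepsilon)^j$. Then fix $\delta'$ so small that $\|r_{k+j}\|\le(\rho+\varepsilon)^j\|r_k\|$.

The norm of the residual never increases, so it decays at the claimed rate. The displacements sum to at most $C\|r_0\|\le C\delta$. For $\delta$ small enough, the iterates therefore never leave the ball. Summing the displacements after sweep $k$ proves part 2.

### 5.4. The lower bound

Let $\mathcal F$ be the Hilbert space with an orthonormal basis indexed by the words over $[D]$, and let $\Omega$ be the empty word. Let $a_d$ be the isometry $w\mapsto dw$. Put $y_d=\sqrt{\theta_d}+a_d$ and $\hat S_d=y_dy_d^*$.

**Lemma 5.2 (Limiting moments).** For every noncommutative polynomial $Y$,
$$N^{-1}\operatorname{tr}Y(S_1,\dots,S_D)\longrightarrow\langle\Omega,Y(\hat S_1,\dots,\hat S_D)\Omega\rangle$$
in probability.

The proof is in Appendix B. The vector $\Omega$ is cyclic for the $\hat S_d$, by induction on word length. Applying the lemma to $\|Y(S)Y'(S)\|_F^2$, for polynomials $Y'$, therefore gives
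$$\|Y(\hat S)\|\le\|Y(S)\|+o(1)\quad\text{in probability.}$$

In particular, the spectral gaps of Corollary 4.4 pass to $\hat S_d$ and $\sum_d\hat S_d$. Their range projections $\hat P_d$ and $\hat P$ are then given by the same continuous functions as in finite dimension. Put
$$\hat Q=(I-\hat P_D)\cdots(I-\hat P_1),\qquad \hat M=\hat Q\hat P .$$
Polynomial approximation gives, in probability,
$$\|\hat M^k\|\le\|M^k\|+o(1),\qquad N^{-1}\|M^k\|_F^2\to\mu_k:=\|\hat M^k\Omega\|^2 . \tag{5.5}$$
By part 1, the spectral radius of $\hat M$ is at most $\rho$.

Let $z\in(1,1/\rho)$ be real. Define $\xi_1,\dots,\xi_D$ recursively by their coordinates:
$$\xi_d(\emptyset)=\frac{u_1\cdots u_d}{1-\omega},\qquad \xi_d(ew)=-\sqrt{\theta_e}\,g_{de}\,\xi_e(w).$$
The vector of squared norms at word length $j$ is $T^j(\xi_d(\emptyset)^2)_d$. By (5.1), each $\xi_d$ lies in $\mathcal F$. As $z\uparrow1/\rho$, Lemma 5.1 shows that $\omega\uparrow\sqrt s$ and that the Perron root of $T$ tends to $1$. Hence $\|\xi_d\|\to\infty$.

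Put $\xi_0=\Omega+z\xi_D$. The definitions give
$$\xi_{d-1}(w)=\begin{cases}\omega\,\xi_d(w)/u_d,&\text{if }w\text{ begins with }d,\\ \xi_d(w)/u_d,&\text{otherwise.}\end{cases}$$
Together with $\xi_d(dw)=-\sqrt{\theta_d}\,\xi_d(w)$, this yields
$$y_d^*\xi_d=0,\qquad \xi_{d-1}-\xi_d=\frac{\sqrt{\theta_d}\,(1-\omega)}{u_d}\,y_d\xi_d .$$
Thus $\xi_d=(I-\hat P_d)\xi_{d-1}$, and $(I-z\hat Q)\xi_0=\Omega$. Since $\hat Q=\hat M+(I-\hat P)$, we obtain
$$\xi_0=\sum_{k\ge0}z^k\hat M^k\Omega+\frac z{1-z}(I-\hat P)\Omega .$$
The left side is unbounded as $z\uparrow1/\rho$. Therefore $\limsup_k\mu_k^{1/2k}=\rho$. The spectral radius of $\hat M$ is then exactly $\rho$, so $\|\hat M^k\|\ge\rho^k$. With (5.5), this proves part 3. ∎

## 6. Conclusion

One formula gives the local rate of ALS for random real, complex and quaternion decompositions, below and above the parameter count. In particular, the quaternion algorithms of [8, 13] locally recover the rank-one terms at any fixed fraction $\theta<1$ of that count, far beyond the range of Kruskal-type conditions.

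The result has three limits. It concerns exact data and local initialization, so convergence from a random start remains open. It excludes $\theta=1$. Finally, the lower bound lets the dimension tend to infinity before the number of sweeps. We prove that the spectral radius of $M$ is at most $\rho+o(1)$, but not that it converges to $\rho$.

## Appendix A. Proof of Proposition 4.1

### A.1. Blocks

An operator on $V$ has blocks in $\operatorname{End}_{\mathbb R}(\mathbb K)$, indexed by pairs of multi-indices $(i,i')$. We call the modes *legs*. The projection $E_{f,d}$ is *active* on all legs except $d$. A core projection is active on all legs, and the identity on none. Since $D\ge3$, any two of the projections share an active leg. We use three facts.

**(B1)** On an inactive leg, a block vanishes unless the two indices agree, and it does not depend on their common value.

**(B2)** A block has norm at most $C\prod_{\ell\text{ active}}|x_{f,\ell}(i_\ell)|\,|x_{f,\ell}(i'_\ell)|$. Changing the sign of $x_{f,\ell}(j)$ multiplies it by $-1$ once for each of $i_\ell,i'_\ell$ that equals $j$.

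**(B3)** If $i_d=i'_d$ and $i_\ell\ne i'_\ell$ for all $\ell\ne d$, then
$$\mathbb E\big[E_{f,d}(i,i')E_{f,d}(i,i')^*\big]=c_dI,\qquad c_d\le\frac{\theta_d^{(n)}}{F\prod_{\ell\ne d}(N_\ell-1)} .$$

For $E_{f,d}=J_{f,d}J_{f,d}^*$, the first two facts are immediate. For core projections, (B2) follows from covariance and from the well-conditioned basis of the core in Lemma 2.2. In (B3), the symmetries make the expectation scalar and independent of $(i,i')$. The bound follows by summing over $i'$, since $E_{f,d}^2=E_{f,d}$.

### A.2. Shapes and their defect

Write $\mathring Y_f=Y_f-\mathbb EY_f$. Then
$$\mathbb E\|B^k\|_F^2\le F\sum\big|\mathbb E\operatorname{tr}\mathring Y_{f_1}\cdots\mathring Y_{f_k}\mathring Y_{f_{k+1}}^*\cdots\mathring Y_{f_{2k}}^*\big| .$$
The sum is over sequences of *labels* $f_t$ in which cyclically consecutive labels differ, except at the two *junctions* after steps $k$ and $2k$. By centering, we may assume that every label occurs at least twice.

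Expand each step into its *types*: a main type $d$, a core type, or the identity. The identity has a coefficient of norm $O(1/F)$. Then expand the trace in multi-indices. A *shape* is a choice of labels, types and indices, up to renaming the labels and the indices on each leg.

On leg $\ell$, an active step follows a path
$$\text{index}\to\text{label}\to\text{index}.$$
These paths form a closed walk on a connected bipartite graph. Let it have $m_\ell$ active steps, $u_\ell$ labels, $v_\ell$ indices and $e_\ell$ edges. By (B2), we may assume that every edge is traversed an even number of times. Put
$$\delta_\ell=m_\ell+1-u_\ell-v_\ell=(m_\ell-e_\ell)+(\text{cycle rank})\ge0 .$$
Let $a$ be the number of identity steps. Let $h$ be the number of labels whose steps, taken together, are active on every leg. The *defect* of the shape is
$$\Delta=a+h+\sum_\ell\delta_\ell .$$

A traversal is *closing* if it uses a new edge to reach a visited vertex. It is *excess* if its edge has already been used at least twice. Leg $\ell$ has at most $2\delta_\ell$ traversals of these kinds.

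Call a step *bad* if it is one of the following:

- an identity step;
- the first non-identity step of a label that has an identity step;
- the step at which its label first becomes active on every leg;
- a step containing a closing or excess traversal.

There are at most $2\Delta$ bad steps. A label without bad steps has a single main type. Call it *regular* if it occurs exactly twice. The steps of all other labels are *irregular*.

### A.3. There are few irregular steps

A step is *fresh* if its label has not occurred before, and *stale* otherwise. At a stale step that is not bad, the label has already been visited on every active leg. A step is *opening* if it is not bad and exits to a new index on every active leg.

Suppose that an opening step is followed by a non-bad step with a different label. Then the second step is fresh. Otherwise, on a leg active for both, it would go from the new index to a visited label along a closing edge.

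Next fix a label with $\beta$ bad steps. On each leg, count the edges at this label that have so far been traversed an odd number of times. A stale, non-bad step enters along an edge used exactly once. It either exits to a new index, leaving the count unchanged, or exits along another edge used exactly once, lowering the count by two. Only the fresh step and the bad steps can raise the count, each by at most two. Hence the label has at most $C(\beta+1)$ non-opening steps.

If $\beta=0$, the count must equal two from the first step until the last. So all steps of the label except the last are opening. In particular, the second step of a regular label reuses, on each active leg, the two edges of its first step.

Now consider a fresh step followed by a stale one. Either the first is a non-opening step of a label with a bad step, or the second is bad, or they meet at a junction. So there are at most $C(\Delta+1)$ transitions from fresh to stale, and hence at most as many from stale to fresh. A stale opening step is followed by a fresh step, a bad step or a junction. There are therefore at most $C(\Delta+1)$ stale opening steps.

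This bounds the number of steps of labels that have a bad step. A label with no bad step and $m\ge3$ occurrences has $m-2\ge m/3$ stale opening steps. The number $\nu$ of irregular steps thus satisfies
$$\nu\le C(\Delta+1). \tag{A.1}$$

### A.4. Regular steps form few matched segments

Delete the irregular steps. What remains is a cyclic word in which each of $u_0=k-\nu/2$ labels occurs twice. If $u_0=0$, there is nothing to prove in this subsection. *Mark* a gap of the word if it contains an irregular step or a junction. At most $\nu+2$ gaps are marked.

For each main type, fix one active leg. Define a matrix $X$ over $\mathbb F_2$, indexed by the regular labels. For $f\ne g$, put $X_{fg}=1$ when their occurrences interlace. Put $X_{gg}=1$ when the two steps of $g$ run in the same direction on its fixed leg.

Consider the block of $X$ with rows of type $d$ and columns of type $e$. Choose a leg active for both types, taking the fixed leg if $d=e$. On this leg, choose one edge at each regular label $f$ of type $d$. The subwalk between the two visits to $g$ is a cycle modulo two, and its coefficient on the chosen edge of $f$ is $X_{fg}$. So the rank of the block is at most the cycle rank of the leg. Therefore
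$$\operatorname{rank}X\le D^2\Delta .$$

We now use the argument behind the Cohn–Lempel identity [5, 16]. Let $g$ occur at $t<t'$.

- If $X_{gg}=0$, join the gap before $t$ to the gap after $t'$, and the gap after $t$ to the gap before $t'$.
- If $X_{gg}=1$, join the two preceding gaps, and join the two following gaps.

The $2u_0$ gaps then form disjoint cycles, which we call *faces*. Consider a function from gaps to $\mathbb F_2$. It is constant on faces exactly when its increments at the two occurrences of each label agree and form a vector of $\ker X$. Hence there are $1+u_0-\operatorname{rank}X$ faces, and
$$\sum_{\text{faces}}(\text{length}-2)=2\operatorname{rank}X-2 .$$

A face of length one is a gap between the two occurrences of a label, so it is marked. It follows that all but $C(\Delta+1)$ gaps lie in faces made of two unmarked gaps. Cut the word at these exceptional gaps.

If an uncut gap separates steps of $f$ and $g$, then so does the other gap in its face. The involution that exchanges the two occurrences of each label therefore maps segments onto segments and preserves adjacency. It maps no segment to itself, since it would then exchange two adjacent steps with the same label.

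We conclude that the regular steps form at most $C(\Delta+1)$ pairs of segments. The two segments of a pair carry the same distinct labels, in the same or the reverse order. No segment crosses a junction.

### A.5. Summation

The *skeleton* of a shape records:

- the positions, labels, types and exit indices of the irregular steps;
- the cuts;
- the pairing and orientation of the segments.

By (A.1) and A.4, there are at most $(Ck)^{C(\Delta+1)}$ skeletons of defect $\Delta$.

A skeleton, together with one word of main types for each pair of segments, determines the shape. Indeed, the first step of a regular label exits to new indices. At its second step, the entering edge determines the exiting edge.

A shape with $u$ labels has at most $F^u\prod_\ell N_\ell^{v_\ell}$ realizations. Bound its trace by the product of the norms of its segments and irregular steps. Different pairs of segments are independent of each other and of the irregular steps.

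By (B3), the product of the blocks along a segment has expected squared Frobenius norm $\dim_{\mathbb R}\mathbb K\cdot\prod_tc_{d_t}$. By Cauchy–Schwarz, a pair of segments contributes at most this quantity, apart from its coefficient matrices. For the irregular steps, use (B2), Hölder's inequality and
$$\mathbb E|x_{f,\ell}(i)|^m\le(Cm/N_\ell)^{m/2}.$$
They contribute at most $(Ck)^{C\nu}F^{-a}\prod_\ell N_\ell^{-m'_\ell}$, where $m'_\ell$ is the number of irregular steps active on leg $\ell$.

Now substitute $v_\ell=m_\ell+1-u_\ell-\delta_\ell$. The resulting factors are as follows.

- Leg $\ell$ gives $N_\ell^{1-\delta_\ell}$.
- A regular label of type $d$ gives $\theta_d^{(n)}(1+O(1/n))$.
- An irregular label with $a_f$ identity steps gives $F^{1-a_f}/\prod_\ell N_\ell$, where the product is over the legs on which it is active.

The last factor is at most $C(C/n)^{a_f}$, with a further factor $1/n$ if the label is active on every leg. For a label with only identity steps, this uses $a_f\ge2$ and $F\ge cn^2$. So the shape contributes at most
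$$N\,(Ck)^{C(\Delta+1)}\,n^{-\Delta}\prod_{\text{pairs}}\theta^{(n)}_w\,\|b_{w'}\|\,\|b_{w''}\| .$$
Here $w$ is the type word of the pair, and each of $w',w''$ is $w$ or its reverse.

By (4.1) and Cauchy–Schwarz, the sum over the type word of a pair of length $j$ is at most $C_0\varrho^{2j}$. The lengths add up to $k-\nu/2$. Using (A.1) once more,
$$\mathbb E\|B^k\|_F^2\le FN\varrho^{2k}\sum_{\Delta\ge0}(Ck)^{C(\Delta+1)}n^{-\Delta}\le n^C\varrho^{2k}.\qquad∎$$

## Appendix B. Proof of Lemma 5.2

Expand $\mathbb E\operatorname{tr}S_{d_1}\cdots S_{d_m}$ into shapes as in A.2, now without centering and without constraints on the labels. For fixed $m$ there are boundedly many shapes. By (B2) and Hölder's inequality, each contributes $O(Nn^{-\Delta})$.

If $\Delta=0$, every label has a single type, and the graph of each leg is a tree whose edges are traversed exactly twice. Two labels cannot then interlace. They share a leg, and on that leg an edge of the path joining them would be traversed four times. So only noncrossing partitions of the steps into blocks of constant type survive.

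For such a partition, remove interval blocks one at a time, using $E_{f,d}^2=E_{f,d}$ and $\mathbb EE_{f,d}=\theta_d^{(n)}I/F$. Its normalized contribution tends to the product of the loads of its blocks. The sum of these products is the mixed moment of free Poisson variables with rates $\theta_d$. These variables are realized in the vacuum state by
$$\hat S_d=\theta_d+\sqrt{\theta_d}\,(a_d+a_d^*)+a_da_d^*;$$
see [14, Lecture 13].

Finally, resampling one term changes each $S_d$ by $O(n)$ in trace norm. All moments of $\|S_d\|$ are bounded, by Corollary 4.4 and the deterministic bound $\|S_d\|\le F$. The Efron–Stein inequality bounds the variance of the normalized trace by $CFn^2/N^2$, which tends to zero. ∎
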